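\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pol}{pol}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\Acris}{\mathbb{A}_{\mathrm{cris}}}
\newcommand{\BB}{\mathbb{B}}
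\newcommand{\bB}{\mathbf{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oko}{\mathcal{O}_{K_0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gs}{\mathfrak{S}}
\newcommand{\gm}{\mathfrak{M}}
\newcommand{\gn}{\mathfrak{N}}
\newcommand{\hM}{\widehat{\mathfrak{M}}}
\newcommand{\Om}{\widehat{\Omega}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[Integral $p$-adic Hodge theory by descent]{Integral $p$-adic Hodge theory over an imperfect residue field, by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of characteristic $(0,p)$ whose residue field has a finite $p$-basis. We give short proofs of three theorems of Gao: the classification of semi-stable representations of $G_K$ by Fontaine modules with connections, the fully faithful functor from their lattices to Breuil-Kisin $G_K$-modules, and the classification of $p$-divisible groups over $\cO_K$. The method is an elementary descent from the perfect residue field case.
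\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview and main theorems}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]<\infty$. Such fields arise at the generic points of special fibers, and so they are the first case of relative $p$-adic Hodge theory. The field $K$ embeds in a complete field $\KK$ with the same uniformizer and with perfect residue field.

The three theorems below are the main theorems of \cite{Gao20}. There they are obtained by carrying the \emph{arguments} of Colmez-Fontaine \cite{CF00} and Kisin \cite{Kis06} over to $K$, following \cite{Bri06,BT08}. We apply the \emph{theorems} of Colmez-Fontaine and Kisin to $\KK$, and descend.

\begin{theorem}[= Thm.~\ref{thmA}]\label{thm1}
The functor $D_\st$ is an equivalence from semi-stable representations of $G_K$ to weakly admissible filtered $(\varphi,N)$-modules with connections.
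\end{theorem}

\begin{rem}
\begin{enumerate}
\item The crystalline case is due to Brinon \cite{Bri06}. The difficulty is that a module acquires new sub-objects over $\KK$, so that weak admissibility might be lost.
\item In \cite{Bri06,Gao20} this is ruled out by treating rank one objects, showing that $V_\st(D)$ is finite dimensional and semi-stable, and applying a finiteness criterion from \cite{CF00}. We rule it out by linear algebra, without period rings (Prop.~\ref{propwa}): the most destabilizing subspace is unique, hence rational, and it is automatically horizontal.
\end{enumerate}
\end{rem}

The central result is the integral one.

\begin{theorem}[= Thm.~\ref{thmB}]\label{thm2}
Lattices in semi-stable representations of $G_K$ with non-negative Hodge-Tate weights embed fully faithfully into Breuil-Kisin $G_K$-modules.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Kisin's module over $\KK$ consists of certain vectors of power series. Our module consists of those whose coefficients lie in a Cohen subfield $K_0\subset K$. There are enough of them because Kisin's module is, rationally, cut out by conditions on poles and on growth, and these conditions survive when a $K_0$-linear functional is applied to the coefficients.
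\item The proof in \cite{Gao20} uses Thm.~\ref{thm1}, several categories of modules on the open disk over $K_0$, slope theory with imperfect residue field, overconvergent period rings, and the main theorem of \cite{Gao19}. We need none of these.
\item The later prismatic results \cite{DLMSa,DLMSb,Guo26} are stronger and cover more general bases. The first starts from the modules of \cite{BT08}. The second treats the semi-stable case by constructing descent data over self-products of a log prism. The third obtains crystalline Breuil-Kisin modules as Galois invariants, using a prismatic period ring.
\item One Galois group in the definition of the target category in \cite{Gao20} needs care; see Rem.~\ref{remgroup}.
\end{enumerate}
\end{rem}

\begin{theorem}[= Thm.~\ref{thmC}]\label{thm3}
For every prime $p$, the $p$-divisible groups over $\cO_K$ are classified by minuscule Breuil-Kisin modules with connections.
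\end{theorem}

\begin{rem}
For $p>2$ see also \cite{Kim15}. Like \cite{Gao20}, we start from the description of rational Tate modules by Brinon-Trihan, which we do not reprove. The integral statement then follows from one matrix identity, uniformly in $p$. The comparison with Breuil modules and the case $p=2$ over $\KK$ are not needed for this step.
\end{rem}

\begin{rem}
Several ideas have precedents.
\begin{enumerate}
\item Lem.~\ref{lemtaylor} is Brinon's Taylor series argument \cite[\S4.2]{Bri06}. The comparison of weak admissibility with semi-stability of spaces with several filtrations goes back to Faltings and Totaro \cite{Fal95,Tot96}. Second fundamental forms are a standard tool in Harder-Narasimhan theory.
\item Berger-Breuil \cite{BB10} describe Wach modules by growth conditions, and Cais-Liu \cite{CL16} recover Breuil-Kisin modules by a limit along Frobenius. Kedlaya \cite{Ked08} descends slope filtrations along extensions of the coefficient field.
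\item The removal of denominators in \S\ref{sec4} is Liu's argument \cite[\S3.1]{Liu18}. Frobenius contraction in height one is used in \cite{Liu13}. Reading a connection from the first order part of a Galois action is familiar from Wach modules and $q$-connections.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
Thm.~\ref{thm1} is proved in \S\ref{sec2}. The Breuil-Kisin module is constructed in \S\ref{sec3} and given its Galois action in \S\ref{sec4}; these two sections do not use \S\ref{secwa}. We treat $p$-divisible groups in \S\ref{sec5}. No result of \cite{Gao20} is used.

\subsection{Some notations and conventions}
As in \cite{Gao20}, functors are covariant and the cyclotomic character has Hodge-Tate weight $-1$. A lattice in a representation means a Galois stable $\Zp$-lattice. Bases are written as rows. For $\alpha\in\mathbb N^d$ we put $x^{[\alpha]}=\prod_i x_i^{\alpha_i}/\alpha_i!$. The norm of a matrix is the largest norm of an entry.

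\section{Fontaine modules and semi-stable representations}\label{sec2}
In this section we recall the period rings, prove that weak admissibility survives the passage to $\KK$, and deduce Thm.~\ref{thm1}.

\subsection{The base fields}
Choose a closed subfield $K_0\subset K$ with uniformizer $p$ and residue field $k$, an arbitrary Frobenius lift $\varphi$ on $\oko$, and lifts $t_1,\dots,t_d\in\oko$ of a $p$-basis of $k$. Let $\pi$ be a uniformizer of $K$ and $E(u)$ its minimal polynomial over $K_0$, of degree $e$.

Let $\mathbf k$ be the perfect closure of $k$. There is a $\varphi$-equivariant embedding $K_0\subset\KK_0:=W(\mathbf k)[1/p]$. Put $\KK=\KK_0\otimes_{K_0}K$. We identify the completed algebraic closures of $K$ and $\KK$, and call this field $C$. Thus $G_\KK\subset G_K$, and $C$ contains $L:=W(\bar k)[1/p]$.

Let $\Om=\bigoplus_i\oko\,dt_i$ be the module of continuous differentials of $\oko$. For a connection $\nabla=\sum\nabla_i\,dt_i$ we write $\nabla^\alpha=\prod\nabla_i^{\alpha_i}$.

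\begin{lemma}\label{lemomega}
The forms $p^{-1}\varphi(dt_i)$ are a basis of $\Om$. Consequently $W(\bar k)\otimes\Om$ has a basis $\omega_1,\dots,\omega_d$ with $\varphi(\omega_j)=p\omega_j$.
\end{lemma}
\begin{proof}
Write $\varphi(t_i)=t_i^p+pa_i$. The wedge product of the forms $t_i^{p-1}dt_i+da_i$ differs from $\bigwedge_i t_i^{p-1}dt_i$ by an exact form. Expand elements of $k$ in the $k^p$-basis $\prod t_i^{\alpha_i}$, $0\le\alpha_i<p$. The monomial $\prod t_i^{p-1}$ occurs in no partial derivative, so the wedge product is nonzero modulo $p$. The second assertion holds because unit root $\varphi$-modules over $W(\bar k)$ are trivial.
\end{proof}

\subsection{Fontaine rings and functors}\label{secrings}
Let $\Ainf=W(\cO_C^\flat)$, $\Acris$, $\BB_\cris$, $\BB_\st$, $\BB_\dR$ be Fontaine's rings attached to $C$, with their $G_K$-actions, the map $\theta$ and the element $t$. Here $\BB_\st=\BB_\cris[\mathfrak u]$, where $\mathfrak u=\log([\tilde p]/p)$ and $N\mathfrak u=-1$. The field $\KK$ provides embeddings
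\[\iota:W(\mathbf k)\to\Ainf,\qquad \iota:\KK\to\BB_\dR^+ .\]
Their images are fixed by $G_\KK$, but not by $G_K$ when $d>0$.

Semi-stability for $G_K$ is defined with larger rings $\bB_\cris\subset\bB_\st\subset\bB_\dR$. We use the following foundational facts; see \cite[\S\S2--3]{Bri06}, \cite[Ch.~8]{Bri08}, \cite[\S2]{Mor14} and \cite[\S3]{Ohk13}.

\begin{enumerate}
\item Put $x_i=t_i-\iota(t_i)$. Then $\bB_\dR=\bB_\dR^+[1/t]$ and
\[\bB_\dR^+=\BB_\dR^+[[x_1,\dots,x_d]],\qquad \Fil^r\bB_\dR=t^r\bB_\dR^+[x_1/t,\dots,x_d/t].\]
The ring $\bB_\cris$ is obtained from the $p$-completed divided power algebra over $\Acris$ in the $x_i$ by inverting $p$ and $t$, and $\bB_\st=\bB_\cris[\mathfrak u]$. The connection $\nabla_i=\partial/\partial x_i$ extends that of $K$ and commutes with $G_K$, $\varphi$ and $N$. (The usual coordinates $t_i-[\tilde t_i]$ differ from the $x_i$ by elements of $\Ker\theta\subset\Ainf$.)
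\item One has $\bB_\st^{G_K}=K_0$ and $\bB_\dR^{G_K}=K$. If $V$ is semi-stable and $D=D_\st(V):=(\bB_\st\otimes V)^{G_K}$, then
\begin{equation}\label{eqcomp}
\bB_\st\otimes_{K_0}D\simeq\bB_\st\otimes V,
\end{equation}
and over $\bB_\dR$ this is an isomorphism of filtered modules.
\end{enumerate}

Let $s:\bB_\dR\to\BB_\dR$ be the retraction $x_i\mapsto0$. It preserves filtrations and commutes with $G_\KK$. On $\bB_\cris$ it is induced by $\iota\otimes1:\oko\otimes\Ainf\to\Ainf$. Hence $s:\bB_\st\to\BB_\st$ commutes with $\varphi$ and $N$, and $s=\iota$ on $K_0$. By Hensel's lemma $s=\iota$ on $K$.

\begin{lemma}\label{lems}
Let $V$ be semi-stable and $D=D_\st(V)$. Then $V|_{G_\KK}$ is semi-stable, and $s$ identifies $\KK_0\otimes D$ with its filtered $(\varphi,N)$-module. For $f\in D$ and $g\in G_K$,
\begin{equation}\label{eqgs}
g(s(f))=\sum_\alpha c(g)^{[\alpha]}\,s(\nabla^\alpha f),\qquad c_i(g):=g(\iota(t_i))-\iota(t_i).
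\end{equation}
\end{lemma}
\begin{proof}
For the first assertions, base change \eqref{eqcomp} along $s$. Taylor's formula gives $s(f)=\sum(-x)^{[\alpha]}\nabla^\alpha f$. Apply $g$ and then $s$ to get \eqref{eqgs}.
\end{proof}

\begin{defn}
A \emph{filtered $(\varphi,N)$-module with connection} is a finite dimensional $K_0$-space $D$ with:
\begin{enumerate}
\item a semi-linear map $\varphi$ whose image spans $D$, and a linear map $N$ with $N\varphi=p\varphi N$;
\item an integrable quasi-nilpotent connection $\nabla:D\to D\otimes\Om$ commuting with $\varphi$ and $N$;
\item a finite decreasing filtration of $D_K$ with $\nabla_i(\Fil^r)\subset\Fil^{r-1}$.
\end{enumerate}
It is \emph{weakly admissible} if $t_H(D)=t_N(D)$, and $t_H(D')\le t_N(D')$ for each subspace $D'$ stable under $\varphi$, $N$ and $\nabla$. (This is the usual inequality; it is printed in reverse in \cite{Gao20}.)
\end{defn}

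\begin{rem}\label{remqn}
Quasi-nilpotence means that the $\nabla_i$ preserve some lattice and are nilpotent on it modulo $p$. It gives $\nabla^\alpha f\to0$ for $f\in D$. It follows from the other axioms: if $\Gamma$ is the connection matrix in a basis $\bff$, then the matrix in the basis $\varphi^j(\bff)$ is $\varphi^j(\Gamma)$, which tends to $0$, and $(\partial/\partial t_i)^p=0$ on $k$. If $V$ is semi-stable, \eqref{eqcomp} shows that $\varphi(D_\st(V))$ spans $D_\st(V)$. So $D_\st(V)$ is an object of this category.
\end{rem}

\subsection{Weak admissibility and admissibility}\label{secwa}

\begin{prop}\label{propwa}
If $D$ is weakly admissible, then so is the filtered $(\varphi,N)$-module $\DD=\KK_0\otimes_{K_0}D$.
\end{prop}
\begin{proof}
Extend the Frobenius of $L$ to an isometric automorphism $\sigma$ of $C$. Then $\varphi=\sigma\otimes\varphi$ is bijective on $D_C$. Call a function $F$ on the subspaces of $D_C$ \emph{supermodular} if
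\[F(U+U')+F(U\cap U')\ge F(U)+F(U').\]

\textbf{Step 1:} \emph{we extend $t_H-t_N$ to all subspaces of $D_C$.}
Each $K_0$-embedding $\tau:K\to C$ gives a filtration of $D_C$, and so a Hodge number $t_\tau(U)$. Up to a multiple of $\dim U$, this is a finite sum of terms $\dim(U\cap\Fil^r)$. Hence $t_\tau$ is supermodular, and $t_\tau(\exp(aN)U)$ takes its least value for all but finitely many $a\in\mathbb Q$. (Recall that $N$ is nilpotent.) Therefore
\[\bar t(U)=\frac1e\sum_\tau\min_{a\in\mathbb Q}t_\tau(\exp(aN)U)\]
is supermodular. It is bounded, and invariant under $G_{K_0}$ and $\exp(\mathbb QN)$.

Fix an $\oko$-lattice in $D$, and let $v$ be the resulting valuation on $\bigwedge D_C$, with $v(p)=1$. Let $w_U$ be a generator of $\det U$. Taking the limit along a fixed non-principal ultrafilter, put
\[\deg U=\lim_{m}\frac1m\Big(v(\varphi^{-m}w_U)+\sum_{i=0}^{m-1}\bar t(\varphi^{-i}U)\Big).\]
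This does not depend on $w_U$. It is bounded, because $\varphi^{-1}$ changes $v$ by a bounded amount. It is supermodular, because decomposable $a,b,c$ satisfy
\[v(a)+v(a\wedge b\wedge c)\ge v(a\wedge b)+v(a\wedge c),\]
which is Hadamard's inequality in the quotient by the subspace defined by $a$.

Suppose $U$ comes from a $(\varphi,N)$-stable subspace $D'\subset D_L$. Since $E$ is irreducible over $L$, the embeddings $\tau$ are conjugate under $G_L$, and so $\bar t(U)=t_H(D')$. Thus $\deg U=t_H(D')-t_N(D')$.

\textbf{Step 2:} \emph{the maximum is attained over $K_0$.}
The function $\deg$ is invariant under $\varphi$, which changes the bracket above by a bounded amount. For $g\in G_{K_0}$ we have
\[\varphi^{-i}\exp(N)=\exp(p^iN)\varphi^{-i},\qquad \varphi^{-i}g=(\sigma^{-i}g\sigma^i)\varphi^{-i}.\]
The operators $\exp(\pm p^iN)$ are uniformly bounded, and $\sigma^{-i}g\sigma^i\in G_{K_0}$ because $\sigma^i(K_0)\subset K_0$. So $\deg$ is also invariant under $\exp(N)$ and $G_{K_0}$.

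Let $M=\sup\deg$, and let $r$ be the largest dimension in which the supremum is $M$. Choose $\varepsilon>0$ such that $\deg\le M-2\varepsilon$ in dimensions $>r$. Two distinct subspaces of dimension $r$ and degree $>M-\varepsilon$ would have a sum of degree $>M-2\varepsilon$. So there is exactly one such subspace, and its degree is $M$. By uniqueness it is stable under $\varphi$, $\exp(N)$ and $G_{K_0}$. Since $C^{G_{K_0}}=K_0$ (Ax-Sen-Tate), it comes from a $(\varphi,N)$-stable subspace $D'\subset D$.

\textbf{Step 3:} \emph{$D'$ is stable under $\nabla$.}
The connection induces a linear map $D'\to(D/D')\otimes\Om$. Over $L$, write it as $\sum\beta_j\otimes\omega_j$, using Lem.~\ref{lemomega}. Then $\beta_j$ commutes with $N$, satisfies $\beta_j\varphi=p\varphi\beta_j$, and lowers the filtration by at most one. Let $D^-$ be its kernel, $D^+/D'_L$ its image and $\rho$ its rank. Then
\[t_N(D^+/D'_L)=t_N(D'_L/D^-)-\rho,\qquad t_H(D^+/D'_L)\ge t_H(D'_L/D^-)-\rho .\]
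Hence $\deg D^+-M\ge M-\deg D^-\ge0$. By the choice of $r$ we get $D^+=D'_L$, that is, $\beta_j=0$.

So $D'$ is a sub-object of $D$, and $M=t_H(D')-t_N(D')\le0$. By Step 1, every sub-object of $\DD$ satisfies $t_H\le t_N$.
\end{proof}

Put $V_\st(D)=(\bB_\st\otimes_{K_0}D)^{\varphi=1,N=0,\nabla=0}\cap\Fil^0(\bB_\dR\otimes_KD_K)$.

\begin{lemma}\label{lemtaylor}
Let $D$ be a filtered $(\varphi,N)$-module with connection, and suppose that $\DD$ is the module of a semi-stable representation $V_0$ of $G_\KK$. Then $s$ identifies $V_\st(D)|_{G_\KK}$ with $V_0$. Moreover $V_\st(D)$ is semi-stable, and $D_\st(V_\st(D))=D$.
\end{lemma}
\begin{proof}
By Rem.~\ref{remqn} and the Leibniz rule, the series $f\mapsto\sum(-x)^{[\alpha]}\otimes\nabla^\alpha f$ defines an isomorphism
\[\kappa:\bB_\st\otimes_{\iota,K_0}D\longrightarrow\bB_\st\otimes_{K_0}D,\]
with inverse $f\mapsto\sum x^{[\alpha]}\otimes\nabla^\alpha f$. The same formulas apply to $D_K$ over $\bB_\dR$, and both preserve filtrations because $\nabla_i(\Fil^r)\subset\Fil^{r-1}$. The elements $\kappa(f)$ are horizontal. So $\kappa$ maps $\BB_\st\otimes\DD$ onto the horizontal sections, where its inverse is $s\otimes1$. In particular it commutes with $\varphi$, $N$ and $G_\KK$, and identifies $V_0$ with $V:=V_\st(D)$.

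Composing $\kappa$ with the comparison isomorphism of $V_0$, we see that the natural map $\bB_\st\otimes V\to\bB_\st\otimes_{K_0}D$ is bijective, and is a filtered isomorphism over $\bB_\dR$. Now take $G_K$-invariants.
\end{proof}

\begin{theorem}\label{thmA}
The functors $D_\st$ and $V_\st$ are quasi-inverse equivalences between semi-stable representations of $G_K$ and weakly admissible filtered $(\varphi,N)$-modules with connections.
\end{theorem}
\begin{proof}
Let $V$ be semi-stable. By Lem.~\ref{lems}, $\KK_0\otimes D_\st(V)$ is weakly admissible, hence so is $D_\st(V)$. By \eqref{eqcomp}, $V_\st(D_\st(V))=(\BB_\cris^{\varphi=1}\cap\BB_\dR^+)\otimes V=V$.

Conversely, let $D$ be weakly admissible. Then so is $\DD$, by Prop.~\ref{propwa}. By the theorem of Colmez-Fontaine \cite[Thm.~A]{CF00}, $\DD$ comes from a semi-stable representation of $G_\KK$. Apply Lem.~\ref{lemtaylor}.
\end{proof}

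\section{Descent of Breuil-Kisin modules}\label{sec3}
In this section we state Kisin's theorem over $\KK$ and descend his module to $K$. From now on, scalars act on the period rings through $\iota$, which we omit.

\subsection{Kisin's modules over $\KK$}

\begin{notation}
Let $\gs=\oko[[u]]$, and let $\cA\subset K_0[[u]]$ be the ring of series converging on the open unit disk. Define $\gs_\KK\subset\cA_\KK$ in the same way. Put $\varphi(u)=u^p$ and $\lambda=\prod_{j\ge0}\varphi^j(E/E(0))\in\cA$.

Fix compatible $p$-power roots $\underline\pi=(\pi_j)$ of $\pi$, and put $\KK_\infty=\bigcup\KK(\pi_j)$. By $u\mapsto[\underline\pi]$ we regard $\gs_\KK$ as a subring of $\Ainf$, and $\cA_\KK$ as a subring of $B:=\Acris[1/p]$. Recall that $\varphi(\lambda)\in B^\times$ and $\lambda\in\BB_\cris^\times$.

A \emph{Breuil-Kisin module} of height $\le h$ is a finite free module over $\gs$ or $\gs_\KK$ with a semi-linear map $\varphi$ whose linearization has cokernel killed by $E^h$.
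\end{notation}

\begin{construction}\label{consM}
Since $-\pi^e/E(0)\equiv1\pmod\pi$, we may define
\[\ell=\log\big(-u^e/E(0)\big)\in K[[u-\pi]]\subset\BB_\dR^+ .\]
Write $-E(0)=pw$. Then $\ell=\mathfrak u+\log([\underline\pi^e/\tilde p]/w)$, and the last logarithm converges in $B$. Hence
\begin{equation}\label{eqell}
\ell\in\BB_\st,\qquad N\ell=-1,\qquad\varphi(\ell)-p\ell=\log(w^p/\varphi(w))\in K_0 .
\end{equation}

Let $V$ be a semi-stable representation of $G_\KK$ of dimension $n$ with weights in $[0,h]$. Let $\DD\subset\BB_\st\otimes V$ be its Fontaine module. Put
\[\DD^\circ=\exp(\ell N)\DD\subset\BB_\cris\otimes V,\qquad
\Lambda=(\KK_0[u,1/E]\otimes\DD^\circ)\cap(\BB_\dR^+\otimes V).\]
Write $\pol_j$ for the polar part along $\varphi^j(E)$, with values in $(\KK_0[u,1/\varphi^j(E)]/\KK_0[u])\otimes\DD^\circ$. Define
\[\MM=\{y\in\cA_\KK[1/\lambda]\otimes\DD^\circ:\ \pol_j(y)\in\KK_0[u]\cdot\pol_j(\varphi^j\Lambda)\text{ for all }j\ge0\}.\]
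\end{construction}

This is the module of \cite[\S1.2]{Kis06}, viewed inside $\BB_\cris\otimes V$. Indeed $\ell-e\log[\underline\pi]\in\KK_0$, so $\cA_\KK[1/\lambda]\otimes\DD^\circ$ is Kisin's $(\cA_\KK[\ell_u,1/\lambda]\otimes\DD)^{N=0}$. His condition at $\pi$ says that $y\in\BB_\dR^+\otimes V$, and his condition at $\pi_j$ is its pullback by $\varphi^j$.

\begin{theorem}[Kisin]\label{thmkisin}
\leavevmode
\begin{enumerate}
\item To each lattice $T\subset V$ is attached, functorially, a Breuil-Kisin module $\gm_\KK(T)\subset(\Ainf\otimes T)^{G_{\KK_\infty}}$ over $\gs_\KK$ of height $\le h$, such that
\[W(C^\flat)\otimes\gm_\KK(T)=W(C^\flat)\otimes T,\qquad\cA_\KK\otimes\gm_\KK(T)=\MM .\]
\item Every Breuil-Kisin module over $\gs_\KK$ of height $\le1$ is isogenous to some $\gm_\KK(T)$, with $T[1/p]$ crystalline of weights in $\{0,1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[1.2.15, 1.3.15, 2.1.5, 2.1.12, 2.1.15]{Kis06} for (1), and \cite[2.2.2]{Kis06} for (2). The compatibility of the embeddings is in the proof of \cite[2.1.5]{Kis06}; see also \cite[\S2.3, \S3.1]{Liu18}.
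\end{proof}

\subsection{A growth condition, and descent to $\gs$}
Now let $V$ be a semi-stable representation of $G_K$ with weights in $[0,h]$. Let $T\subset V$ be a lattice, $D=D_\st(V)$ and $\gm_\KK=\gm_\KK(T)$. For $f\in D$ put $f^\circ=\exp(\ell N)s(f)$. By Lem.~\ref{lems} and \eqref{eqell}, these elements form a $\varphi$-stable $K_0$-form $D^\circ$ of $\DD^\circ$. Define
\begin{equation}\label{eqdef}
\gm(T)=\gm_\KK\cap\big(\cA[1/\lambda]\otimes_{K_0}D^\circ\big).
\end{equation}
This is a $\varphi$-stable $\gs$-module, functorial in $T$.

Choose bases $\bfm$ of $\gm_\KK$ and $\bff$ of $D^\circ$. Since $\cA_\KK\otimes D^\circ\subset\MM\subset\cA_\KK[1/\lambda]\otimes D^\circ$, we have
\begin{equation}\label{eqR}
\bff=\bfm R,\qquad R\in\Mat_n(\cA_\KK)\cap\GL_n(\cA_\KK[1/\lambda]).
\end{equation}
Let $|\cdot|_\rho$ be the multiplicative Gauss norm of radius $\rho<1$ on $\cA_\KK[1/\lambda]$. Fix $0<r<1$ and put $r_j=r^{1/p^j}$. For $y\in\cA_\KK[1/\lambda]\otimes D^\circ$, let $\|y\|_j$ be the norm $|\cdot|_{r_j}$ of its coordinate vector in the basis $\varphi^j(\bff)$ of $D^\circ$.

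\begin{lemma}\label{lemgrowth}
The norms $\|\bfm z\|_j$ and $|z|_{r_j}$ are equivalent, uniformly in $j$. Hence
\[\gm_\KK[1/p]=\{y\in\MM:\ \sup\nolimits_j\|y\|_j<\infty\}.\]
\end{lemma}
\begin{proof}
Let $\varphi(\bfm)=\bfm A$ and $A_j=A\varphi(A)\cdots\varphi^{j-1}(A)$. Then $\varphi^j(\bff)=\bfm A_j\varphi^j(R)$. We have $|\varphi^j(R)^{\pm1}|_{r_j}=|R^{\pm1}|_r$ and $|A_j|_{r_j}\le1$. Since $E^hA^{-1}$ is integral and $E$ is monic,
\[|A_j^{-1}|_{r_j}\le\prod_{i=0}^{j-1}|\varphi^i(E)|_{r_j}^{-h}\le\prod_{i=0}^{j-1}r^{-ehp^{i-j}}\le r^{-eh}.\]
This proves the first assertion. The second follows, because $\gs_\KK[1/p]$ is the ring of bounded elements of $\cA_\KK$.
\end{proof}

\begin{prop}\label{propdescent}
The module $\gm=\gm(T)$ is a Breuil-Kisin module of height $\le h$, and $\gs_\KK\otimes_\gs\gm=\gm_\KK$.
\end{prop}
\begin{proof}
Put $\gn=\gm[1/p]$. Let $\psi:\KK_0\to K_0$ be a continuous $K_0$-linear map. Applied to coefficients, it gives an $\cA[1/\lambda]$-linear map
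\[\psi:\cA_\KK[1/\lambda]\otimes D^\circ\to\cA[1/\lambda]\otimes D^\circ .\]

\textbf{Step 1:} \emph{$\psi$ maps $\gm_\KK[1/p]$ into $\gn$.}
By Lem.~\ref{lems}, $\Lambda$ is the kernel of the base change to $\KK_0$ of the map
\[K_0[u,1/E]\otimes D^\circ\to\big(K((u-\pi))\otimes_KD_K\big)/\Fil^0,\qquad af^\circ\mapsto a\exp(\ell N)f .\]
So $\Lambda$ is spanned over $\KK_0$ by elements of $K_0[u,1/E]\otimes D^\circ$. Each space $\KK_0[u]\cdot\pol_j(\varphi^j\Lambda)$ is therefore defined over $K_0$, and $\psi$ preserves $\MM$. Also $\|\psi(y)\|_j\le\|\psi\|\,\|y\|_j$. The claim follows from Lem.~\ref{lemgrowth}.

\textbf{Step 2:} \emph{$\gn$ is free over $\gs[1/p]$, and $\gs_\KK\otimes\gn=\gm_\KK[1/p]$.}
Lift a $k$-basis of $\mathbf k$ to an orthonormal basis $(b_i)$ of the $K_0$-Banach space $\KK_0$, with coordinate functionals $\psi_i$. Every $y\in\gm_\KK[1/p]$ equals $\sum b_i\psi_i(y)$, with convergence for each $\|\cdot\|_j$. So the $\KK_0$-span of $\gn$ is dense for each of these norms.

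By Weierstrass preparation, the maximal ideals of $\gs_\KK[1/p]$ are given by points $a\in C$ with $|a|<1$. If $\gn$ did not generate $\gm_\KK[1/p]$, it would thus be killed by a nonzero map of the form $\bfm z\mapsto\sum\gamma_iz_i(a)$, with $\gamma_i\in C$. Such a map is continuous for $\|\cdot\|_j$ once $r_j\ge|a|$. This contradicts density.

As $\gs[1/p]$ is principal, $\gm_\KK[1/p]$ therefore has finitely many generators $y_i\in\gn$ which are independent over $\gs[1/p]$. If $\sum a_iy_i=0$ with $a_i\in\gs_\KK[1/p]$, then $\psi(a_i)=0$ for all $\psi$, so $a_i=0$. Hence the $y_i$ are a basis of $\gm_\KK[1/p]$. Applying a $\psi$ with $\psi(1)=1$ shows that they span $\gn$.

\textbf{Step 3:} \emph{the integral statement.}
The coordinates of elements of $\gm$ in the basis $(y_i)$ have bounded denominators, so $\gm$ is finite over $\gs$. By \eqref{eqdef}, $\gm/p$ injects into $\gm_\KK/p$. Thus $\gm/p$ is free over $k[[u]]$, and $\gm$ is free over $\gs$. By Step 2, the determinant of $\gs_\KK\otimes\gm\to\gm_\KK$ is $p^m$ times a unit, for some $m\ge0$. So the determinants of Frobenius on the two sides agree up to a unit, and $\overline M=(\gm/p)[1/u]$ is an \'etale $\varphi$-module over $k((u))$.

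\'Etale $\varphi$-modules over a field of characteristic $p$ are equivalent to $\mathbb F_p$-representations of its Galois group \cite[A1.2]{Fon90}. The fields $k((u))$ and $\mathbf k((u))$ have the same completed perfection, hence the same Galois group. The kernel of
\[\mathbf k((u))\otimes\overline M\to(\gm_\KK/p)[1/u]\]
is $\varphi$-stable, so it comes from a subspace of $\overline M$. That subspace is zero, since $\overline M$ injects into the target. Hence $m=0$.

Finally, if $A$ is the matrix of $\varphi$ on $\gm$, then $E^hA^{-1}$ has entries in $\gs_\KK\cap K_0[[u]]=\gs$.
\end{proof}

\section{Integral semi-stable representations}\label{sec4}
In this section we show that $G_K$ preserves $\Ainf\otimes\gm(T)$, and prove Thm.~\ref{thm2}.

\subsection{The Galois action}
Let $\mu=[\underline\epsilon]-1$, where $\underline\epsilon=(1,\zeta_p,\dots)$ is a compatible system of primitive $p$-power roots of unity. Both $E$ and $\xi=\mu/\varphi^{-1}(\mu)$ generate $\Ker\theta\subset\Ainf$. Recall that $\mu^{p-1}\in p\Acris$, so that $\mu^{j-1}/j!\in\Acris$ for $j\ge1$. By \cite[5.1.3]{Fon94},
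\begin{equation}\label{eqfon}
\mu\Ainf=\{a\in\Ainf:\ \theta(\varphi^j(a))=0\text{ for all }j\ge0\}.
\end{equation}

\begin{lemma}\label{lemmu}
Let $g\in G_K$.
\begin{enumerate}
\item $\Ainf[1/\mu]\cap B=\Ainf$.
\item $(g-1)\gs\subset\mu\Ainf$, $(g-1)\cA\subset\mu B$, and $(g-1)\ell\in\mu B$.
\item In Thm.~\ref{thmkisin}, a basis of $\gm_\KK(T)$ is a basis of $\Ainf[1/\varphi^{-1}(\mu)]\otimes T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The maps $\theta\varphi^j$ extend to $B$, so \eqref{eqfon} gives $\Ainf\cap\mu B=\mu\Ainf$.

(2) For $a\in\gs$, the elements $\theta(\varphi^j(a))$ lie in $\cO_K$ and are fixed by $g$. So \eqref{eqfon} gives the first inclusion. In particular $g(u)/u$ and $g(a)/a$, for $a\in K_0^\times$, lie in $1+\mu\Ainf$. For $\sum a_iu^i\in\cA$ we get $(g-1)(a_iu^i)\in\mu a_iu^i\Ainf$, and $a_iu^i\to0$ in $B$. This gives the second inclusion. Finally $(g-1)\ell\in\log(1+\mu\Ainf)\subset\mu B$.

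(3) Let $\delta\in\Ainf$ be the determinant of the given basis in a basis of $T$. Then $p\nmid\delta$, and $\varphi(\delta)\in E^m\delta\,\Ainf^\times$ for some $m\ge0$. If $m=0$, then $\delta\bmod p$ has valuation $0$, so $\delta$ is a unit. If $m>0$, then $E$ divides $\varphi^j(\delta)$ for all $j\ge1$. By \eqref{eqfon}, $\delta=\varphi^{-1}(\mu)\delta'$, and $\delta'$ satisfies the same conditions with $m-1$ in place of $m$. By induction, $\delta\in\varphi^{-1}(\mu)^m\Ainf^\times$.
\end{proof}

\begin{notation}\label{notH}
Let $T$ be as in Prop.~\ref{propdescent}, and let $\bfm$ be any basis of $\gm(T)[1/p]$. Then \eqref{eqR} holds with $R\in\Mat_n(\cA)\cap\GL_n(\cA[1/\lambda])$. We choose the basis $\bff$ of $D^\circ$ so that $R(0)=1$. Put $Q=\varphi(R)$. As $\varphi(\lambda)\in B^\times$, we have $Q\in\GL_n(B)$. For $g\in G_K$ define matrices $H_g$ and $Z_g$ by
\[g(\bfm)=\bfm\,(1+\varphi^{-1}(\mu)H_g),\qquad g(\varphi(\bff))=\varphi(\bff)Z_g .\]
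\end{notation}

\begin{prop}\label{propH}
We have $H_g\in\Mat_n(\Ainf[1/p])$. If $\bfm$ is a basis of $\gm(T)$, then $H_g\in\Mat_n(\Ainf)$.
\end{prop}
\begin{proof}
By \eqref{eqgs}, for $f\in D$,
\begin{equation}\label{eqgf}
g(f^\circ)=\sum_{j,\alpha}\frac{(g(\ell)-\ell)^j}{j!}\,c(g)^{[\alpha]}\,(N^j\nabla^\alpha f)^\circ .
\end{equation}
By Lem.~\ref{lemmu}(2), $g(\ell)-\ell\in\mu B$, and $c(g)^{[\alpha]}\in\mu\Acris$ for $\alpha\ne0$. Since $N$ is nilpotent and $\nabla^\alpha f\to0$, we get $Z_g\equiv1\pmod{\mu B}$. Applying $g$ to $\varphi(\bff)=\varphi(\bfm)Q$ gives
\begin{equation}\label{eqkey}
\varphi(H_g)\,g(Q)=Q\,\frac{Z_g-1}{\mu}-\frac{g(Q)-Q}{\mu}.
\end{equation}
So $\varphi(H_g)$ has entries in $B$. By Lem.~\ref{lemmu}(3) it also has entries in $\Ainf[1/p\mu]$, and in $\Ainf[1/\mu]$ if $\bfm$ is a basis of $\gm(T)$. Conclude by Lem.~\ref{lemmu}(1).
\end{proof}

\subsection{Breuil-Kisin $G_K$-modules}

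\begin{defn}\label{defbk}
A \emph{Breuil-Kisin $G_K$-module} is a Breuil-Kisin module $\gm$ over $\gs$ with a continuous semi-linear action of $G_K$ on $\hM=\Ainf\otimes_\gs\gm$, commuting with $\varphi$, such that:
\begin{enumerate}
\item $G_{\KK_\infty}$ fixes $\gm$;
\item $G_K$ fixes the image of $\gm/u\gm$ in $\hM/W(\mathfrak m_{C^\flat})\hM$.
\end{enumerate}
\end{defn}

\begin{rem}\label{remgroup}
In \cite[Def.~4.4.2]{Gao20} the group in (1) is written $G_{K_\infty}$. An element fixing a nonzero $\gm$ must fix $\gs\subset\Ainf$, by semi-linearity. Applying the maps $\theta\varphi^{-j}$ shows that the pointwise stabilizer of $\gs$ is exactly $G_{\KK_\infty}$. So (1) is the strongest condition of its kind that can hold. If one took $K_\infty=\bigcup K(\pi_j)$ with $d>0$, the group would be strictly larger, and the category would have no nonzero object.
\end{rem}

\begin{theorem}\label{thmB}
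The assignment $T\mapsto\gm(T)$ is a fully faithful functor from lattices in semi-stable representations of $G_K$ with non-negative weights to Breuil-Kisin $G_K$-modules. There is a $G_K$-equivariant identification $T=(W(C^\flat)\otimes_{\Ainf}\hM(T))^{\varphi=1}$.
\end{theorem}
\begin{proof}
By Prop.~\ref{propdescent} and Thm.~\ref{thmkisin}, $\gm=\gm(T)$ is a Breuil-Kisin module fixed by $G_{\KK_\infty}$, and $W(C^\flat)\otimes\gm=W(C^\flat)\otimes T$. By Prop.~\ref{propH}, the continuous action of $G_K$ on this module preserves $\hM$. The same proposition gives Def.~\ref{defbk}(2), since $\varphi^{-1}(\mu)\in W(\mathfrak m_{C^\flat})$.

Taking $\varphi$-invariants recovers $T$. A morphism $\gm(T_1)\to\gm(T_2)$ extends to a map $W(C^\flat)\otimes T_1\to W(C^\flat)\otimes T_2$ commuting with $\varphi$ and $G_K$. It is therefore induced by a unique morphism $T_1\to T_2$.
\end{proof}

\section{Connections and $p$-divisible groups}\label{sec5}
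In this section we read off the connection from \eqref{eqkey}, and deduce Thm.~\ref{thm3}.

\subsection{Integrality of the connection}
The projection $\Ainf\to W(\bar k)$ extends to a continuous map $\nu:B\to L$ which kills $u$ and $\mu$. For $g\in G_K$, Lem.~\ref{lemmu}(2) gives a derivation
\[\partial_g:\oko\to W(\bar k),\qquad a\mapsto\nu\big((g(a)-a)/\mu\big).\]
We regard it as a linear form on $W(\bar k)\otimes\Om$.

\begin{lemma}\label{lemspan}
The forms $\partial_g$ span the dual of $W(\bar k)\otimes\Om$.
\end{lemma}
\begin{proof}
Since $\nu(\varphi(\mu)/\mu)=p$, we have $\partial_g\varphi=p\varphi\partial_g$. So $(\partial_g(\omega_j))_j\in\Zp^d$, and it suffices to show that this vector takes $p^d$ values modulo $p$. The field $K\varphi^{-1}(K_0)\subset\KK$ has degree $p^d$ over $K$. So it suffices to show that $g$ and $g'$ agree on this field whenever $\partial_g\equiv\partial_{g'}\pmod p$.

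For $a\in\oko$ put $\Delta(a)=(g-g')(\varphi^{-1}(a))\in\cO_C$. These elements generate an ideal $I$, which is finitely generated because $\varphi^{-1}(\oko)$ is finite over $\oko$. By assumption $(g(a)-g'(a))/\mu$ is a non-unit of $\Ainf$. Applying $\theta\varphi^{-1}$ gives $I\subset(\zeta_p-1)\mathfrak m_C$. Hence $I^p\subset p\,\mathfrak m_CI$.

The map $\Delta$ induces a derivation $\oko\to I/\mathfrak m_CI$, where $\oko$ acts through $g\varphi^{-1}$. We have $\Delta(t_i^p+pa_i)=\Delta(\varphi(t_i))=0$. Expanding by the binomial theorem and dividing by $p$, we see that the derivation kills $t_i^{p-1}dt_i+da_i$. By Lem.~\ref{lemomega} it is zero. So $I=0$ by Nakayama's lemma.
\end{proof}

Let $T$ be a lattice in a crystalline representation $V$ with weights in $\{0,1\}$. Then $D^\circ=s(D)$. Sending $\bff$ to $\bfm\bmod u$, in Notation~\ref{notH}, identifies $D$ with $(\gm(T)/u)[1/p]$, compatibly with $\varphi$. If $\gm$ is the $\gs$-span of $\bfm$, then $1\otimes\varphi$ identifies $\varphi^*(\gm/u)$ with the $\oko$-lattice of $D$ spanned by $\varphi(\bff)$.

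\begin{prop}\label{propint}
Let $\gm$ be a Breuil-Kisin module of height $\le1$ with $\gm[1/p]=\gm(T)[1/p]$. Then $\gm=\gm(T')$ for a lattice $T'\subset V$ if and only if $\nabla$ preserves $\varphi^*(\gm/u)$.
\end{prop}
\begin{proof}
Let $\bfm$ be a basis of $\gm$, and let $\Gamma$ be the matrix of $\nabla$ in the basis $\varphi(\bff)$. Apply $\nu$ to \eqref{eqkey}. Since $Q(0)=1$, the matrices $Q$ and $g(Q)$ map to $1$, and $(g(Q)-Q)/\mu$ maps to $0$ by the proof of Lem.~\ref{lemmu}(2). In \eqref{eqgf} only the terms with $|\alpha|=1$ contribute. Thus
\begin{equation}\label{eqconn}
\nu(\varphi(H_g))=\partial_g(\Gamma).
\end{equation}
If $\gm=\gm(T')$, then all $H_g$ are integral by Prop.~\ref{propH}. So $\Gamma$ is integral by Lem.~\ref{lemspan}.

Conversely, suppose that $\Gamma$ is integral, so that $\nu(H_g)$ is integral. Let $\varphi(\bfm)=\bfm A$. The relation $g\varphi=\varphi g$ reads
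\[H_g=\Big(A\varphi(H_g)-\frac{g(A)-A}{\mu}\Big)\,\xi g(A)^{-1}.\]
Here $(g(A)-A)/\mu$ is integral, and so is $\xi g(A)^{-1}$ because the height is $\le1$. Suppose $H_g$ is not integral, and let $m\ge1$ be least such that $p^mH_g$ is. Its reduction $\overline H\in\Mat_n(\cO_C^\flat)$ is nonzero, and $|\overline H|<1$ because $\nu(H_g)$ is integral. But the displayed relation gives $|\overline H|\le|\overline H|^p$, a contradiction.

So $G_K$ preserves $\Ainf\otimes\gm$. Then $T'=(W(C^\flat)\otimes\gm)^{\varphi=1}$ is a lattice in $V$, and it spans $W(C^\flat)\otimes\gm$ since $C^\flat$ is algebraically closed. The free modules $\gm$ and $\gm(T')$ agree over $\gs[1/p]$ and over $W(C^\flat)$. As these two rings intersect in $\gs$, the modules are equal.
\end{proof}

\subsection{The classification}
Following \cite{Gao20}, a \emph{minuscule Breuil-Kisin module with connection} is a Breuil-Kisin module $\gm$ over $\gs$ of height $\le1$, with an integrable quasi-nilpotent connection on $\varphi^*(\gm/u)$ commuting with $\varphi$.

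\begin{theorem}\label{thmC}
The functors $G\mapsto T_p(G)(-1)$ and $T\mapsto(\gm(T),\nabla)$ are equivalences between:
\begin{enumerate}
\item $p$-divisible groups over $\cO_K$;
\item lattices in crystalline representations of $G_K$ with weights in $\{0,1\}$;
\item minuscule Breuil-Kisin modules with connections.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Part 1:} \emph{the first functor.}
This is the standard argument, also used in \cite{Gao20}. By \cite[Cor.~6.4, Thm.~6.10]{BT08}, the crystalline representations with weights in $\{0,1\}$ are exactly the $V_p(G)(-1)$. By \cite[Thm.~4]{Tat67}, $T_p$ is fully faithful. A lattice $T'\supset T_p(G)$ is the Tate module of the quotient of $G$ by the schematic closure of the finite subgroup $T'/T_p(G)$ of its generic fiber.

\textbf{Part 2:} \emph{full faithfulness of the second functor.}
The functor is well defined by Prop.~\ref{propint} and Rem.~\ref{remqn}. We use the following observation. Suppose a matrix $P$ over $\KK_0[[u]]$ satisfies
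\begin{equation}\label{eqrec}
P\,\Phi=A\,\varphi(P),
\end{equation}
with $\Phi$ invertible over $K_0$ and $A$ over $\gs$. Comparing coefficients inductively, $P$ is determined by $P(0)$, and it has coefficients in $K_0$ if $P(0)$ does. The matrix $R$ satisfies \eqref{eqrec}, with $A$ the matrix of $\varphi$ on $\bfm$ and $\Phi=A(0)$.

Let $F$ be the matrix of a morphism $(\gm(T_1),\nabla)\to(\gm(T_2),\nabla)$. As in Thm.~\ref{thmB}, it is induced by a unique $\Zp$-linear map $T_1\to T_2$. The observation gives $FR_1=R_2F(0)$. So the $\BB_\cris$-linear extension of this map sends $s(D_1)$ to $s(D_2)$ by the horizontal map $F(0)$. By \eqref{eqgs} it commutes with $G_K$.

\textbf{Part 3:} \emph{essential surjectivity.}
Let $(\gm,\nabla)$ be given, with basis $\bfm$. By Thm.~\ref{thmkisin}(2), we may identify $\gs_\KK\otimes\gm[1/p]$ with $\gm_\KK(T_0)[1/p]$, for a lattice $T_0$ in a crystalline representation $V$ of $G_\KK$ with weights in $\{0,1\}$. Its module $\DD$ has a basis $\bff=\bfm R$ as in \eqref{eqR}, with $R(0)=1$. By the observation, $R$ has coefficients in $K_0$.

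Let $D\simeq(\gm/u)[1/p]$ be the $K_0$-span of $\bff$. It receives a connection through $1\otimes\varphi:\varphi^*D\simeq D$. By Lem.~\ref{lemmu}(3), $\bfm$ is a basis of $\BB_\dR^+\otimes V$. Hence $\Fil^1\DD_\KK=\Ker R(\pi)$, which is defined over $K$. Transversality is automatic in weights $\{0,1\}$, so $D$ is a filtered $\varphi$-module with connection.

By Lem.~\ref{lemtaylor}, $V$ extends to a crystalline representation of $G_K$ with $s(D_\st(V))=D$. Let $T\subset V$ be any lattice for $G_K$. Since $\bfm=\bff R^{-1}$ is a basis of $\cA[1/\lambda]\otimes D$, formula \eqref{eqdef} gives $\gm(T)[1/p]=\gm[1/p]$. Now apply Prop.~\ref{propint}.
\end{proof}

\end{document}
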